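\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\St}{{\rm St}}
\newcommand{\Int}{{\rm int}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\black}{\hfill$\blacksquare$}

\begin{document}

\title{COVERING BANACH SPACES BY BALLS WITH FINITELY MANY NEIGHBOURS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every covering of an infinite-dimensional reflexive (or just Asplund) space by closed balls of positive radius, some ball meets infinitely many others, whatever the norm and the density of the space. The same holds for every tiling by balls of an arbitrary infinite-dimensional separable Banach space, and for every covering by balls of a separable infinite-dimensional $L^1(\mu)$ or $C(K)$.
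\end{abstract}

\section{Introduction and statement of the main result}

All Banach spaces below are real, and $X$ stands for an infinite-dimensional one, separable or not. {\it Balls} are closed and, unless the contrary is said, have positive radius. A family $\B$ of subsets of $X$ is a {\it covering} if its union is $X$. A covering by balls is a {\it tiling} if no two of its members have a common interior point. The family $\B$ is {\it star-finite} if each of its members meets only finitely many members, and {\it point-finite} if no point lies in infinitely many members. A point is {\it singular} for $\B$ if each of its neighbourhoods meets infinitely many members, and {\it regular} otherwise. A family without singular points is {\it locally finite}.

This note is about the following problem, whose study was begun by De~Bernardi, Somaglia and Vesel\'y in \cite{DSV}.

\begin{question}\label{question}
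Which infinite-dimensional Banach spaces have a star-finite covering by balls? Can such a space be reflexive? Can a separable one have a star-finite tiling by balls?
\end{question}

Behind the problem lie two classical theorems that point in opposite directions. We write $\cc$ for the cardinality of the continuum.

\begin{theorem}{\rm (\cite{Cor})}\label{corson}
A covering of an infinite-dimensional reflexive space by bounded convex sets always has a singular point.
\end{theorem}

\begin{theorem}{\rm (\cite{Kl})}\label{klee}
If $|\Gamma|=\cc$, then $\ell_1(\Gamma)$ is a union of pairwise disjoint balls of radius one.
\end{theorem}

Klee's covering is star-finite but not locally finite, while the usual tiling of $c_0$ by cubes is locally finite but not star-finite. So Theorem \ref{corson} does not decide Question \ref{question} for any space. Some information comes from the fact that star-finite families are point-finite. Fonf, Levin and Zanco \cite{FLZ} excluded point-finite coverings by balls in separable spaces that are both uniformly rotund and uniformly smooth, and De~Bernardi \cite{DB} relaxed separability to density less than $\cc$. (The introduction of \cite{DRS} quotes this for $\ell_p(\Gamma)$, $1\le p<\infty$, but $\ell_1(\Gamma)$ does not satisfy these hypotheses.) For arbitrary density the following is known.

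\begin{theorem}{\rm (\cite{DSV})}\label{dsv}
If the norm of $X$ is locally uniformly rotund or uniformly Fr\'echet smooth, then $X$ has no star-finite covering by balls.
\end{theorem}

The paper \cite{DSV} also treats $c_0(\Gamma)$ and has further results for spaces of small density. It shows too that every normed space of countable dimension does have a star-finite covering by balls, so completeness matters. More recently, De~Bernardi, Russo and Somaglia \cite{DRS} tiled a renormed nonseparable Hilbert space by unit balls, and proved that lattice tilings by balls are never star-finite in infinite dimensions. The same authors and Sezgek \cite{DRSS} studied tilings of $\ell_1$ by balls, and coverings in which the number of neighbours of a ball is uniformly bounded. As far as we know, the second and third parts of Question \ref{question} have remained open, as has the case $X=\ell_1$ of the first.

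We answer all of these in the negative. Recall that the norm of $X$ is {\it octahedral} if for every finite-dimensional subspace $F$ and every $\varepsilon>0$ there is a unit vector $v$ with
$$\|z+tv\|\ge(1-\varepsilon)(\|z\|+|t|)\qquad(z\in F,\ t\in{\mathbb R}).$$

\begin{theorem}{\rm (Main result)}\label{main}
Let $\B$ be a covering of $X$ by balls. In each of the following cases some member of $\B$ meets infinitely many members.
\begin{itemize}
\item[{\rm (i)}] The norm is Fr\'echet differentiable at a dense set of points.
\item[{\rm (ii)}] $X$ is separable and $\B$ is a tiling.
\item[{\rm (iii)}] $X$ is separable and its norm is octahedral.
\end{itemize}
\end{theorem}

On an Asplund space, and in particular on a reflexive one, every continuous convex function is Fr\'echet differentiable at a dense set of points (see \cite{Ph}). So (i) applies to every equivalent norm on such a space. For small density it overlaps with \cite{DSV}; what is new in (i) is that no restriction on the density is needed. By Theorem \ref{klee}, separability cannot be dropped from (ii) or (iii). For the classical spaces we obtain

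\begin{corollary}\label{classical}
None of the following spaces has a star-finite covering by balls:
\begin{itemize}
\item[{\rm (a)}] an infinite-dimensional Asplund space, in any equivalent norm;
\item[{\rm (b)}] a separable infinite-dimensional $L^p(\mu)$, $1\le p<\infty$;
\item[{\rm (c)}] $\ell_1(\Gamma)$, for $\Gamma$ infinite and $|\Gamma|<\cc$;
\item[{\rm (d)}] $C(K)$, for $K$ an infinite compact metric space.
\end{itemize}
\end{corollary}

The bound in (c) is exact, again by Theorem \ref{klee}. We do not obtain a complete answer to the first part of Question \ref{question}. In particular, we do not know whether some separable space, under a norm outside cases (i) and (iii), has a star-finite covering by overlapping balls.

The key idea is taken from \cite{FLZ}. The singular points of a suitable covering form a closed set lying on the spheres of the covering. By Baire's theorem, in some region they all lie on a single sphere. One then cuts that region with an affine subspace that avoids this sphere, so that no singular point is left, and looks for a contradiction there. In \cite{FLZ} the subspace is a tangent hyperplane and the contradiction comes from Theorem \ref{corson}. Here the subspace has finite codimension and avoids finitely many balls at once, a device that goes back to \cite{Cor}. For uncountable coverings we apply Baire's theorem to the radii instead of the balls. This rests on Lemma \ref{gap}, which says that there is no room for a large ball between two others near a point of smoothness. Observations of that kind are used in \cite{DV} and \cite{DSV}. Our version needs smoothness at a single point of a single ball, because by central symmetry the second ball has an almost flat piece facing the first.

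\medskip

We write $B(x,r)$ for the ball with centre $x$ and radius $r$, and $B_X$ for $B(0,1)$. Subspaces are closed. Other notation is as in \cite{DGZ}.

\section{Proof of the main result}

Throughout this section $\B$ is a star-finite covering of $X$ by balls, and $S$ is the set of its singular points. Clearly $S$ is closed. For $x\in X$, the {\it star} $\St(x)$ is the union of the members that contain $x$. It is a finite union, so it is closed and bounded and meets only finitely many members. Every ball of positive radius contains a point of any given dense set, and $\B$ is point-finite. Hence the number of members of positive radius is at most the density of $X$.

In the first three statements we allow balls of radius zero, as this is needed for Corollary \ref{classical}(c). We begin by locating singular points.

\begin{fact}\label{star}
{\rm (a)} A point $y$ is singular if and only if $y\notin\Int\St(y)$. In particular, no singular point is interior to a member of $\B$.

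{\rm (b)} For every $x\in X$ there is a subspace $L$ of finite codimension with $(x+L)\cap\partial\,\St(x)\subset S$. In particular, $\St(x)$ meets $S$.
\end{fact}

{\bf Proof.} (a) If $\St(y)$ is a neighbourhood of $y$, then $y$ is regular. Conversely, let $y$ be regular. The members are closed, so some neighbourhood of $y$ meets only those that contain $y$. That neighbourhood lies in $\St(y)$.

(b) Finitely many members meet $\St(x)$ without containing $x$. Separate $x$ strictly from each of them by a functional, and let $L$ be the intersection of the kernels. Then $x+L$ misses all these members. If $y\in(x+L)\cap\partial\,\St(x)$, it follows that every member containing $y$ contains $x$. So $\St(y)\subset\St(x)$, and $y\in S$ by (a). Such a point $y$ exists, because $L\ne\{0\}$ and $\St(x)$ is bounded. \black

\bigskip

The next lemma is the step borrowed from \cite{FLZ}.

\begin{lemma}\label{baire}
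If $\B$ is countable, there are $B_0\in\B$, $p\in S$ and $a>0$ such that
\begin{equation}\label{one}
S\cap B(p,a)\subset B_0 .
\end{equation}
Whenever {\rm (\ref{one})} holds and $x\in B(p,a/2)\setminus B_0$, there is a subspace $L$ of finite codimension such that
\begin{equation}\label{disc}
x+v\in\St(x)\qquad\mbox{for all }v\in L\mbox{ with }\|v\|\le a/2 .
\end{equation}
\end{lemma}

{\bf Proof.} The set $S$ is closed, nonempty and covered by countably many closed members. So Baire's theorem gives (\ref{one}). Intersect the subspace of Fact \ref{star}(b) with the kernel of a functional that strictly separates $x$ from $B_0$, and call the result $L$. For $v$ as in (\ref{disc}), the segment $[x,x+v]$ lies in $B(p,a)\setminus B_0$, so it has no singular point. It therefore misses $\partial\,\St(x)$, and so lies in $\St(x)$. \black

\bigskip

By Fact \ref{star}(a), the point $p$ is not interior to any member. So $x$ can be taken as close to $p$ as we like, and $x$ then lies very near the boundary of every ball that contains it. For an octahedral norm this is incompatible with (\ref{disc}).

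\begin{proposition}\label{octa}
A space with an octahedral norm has no countable star-finite covering by balls, even if radius zero is allowed.
\end{proposition}

{\bf Proof.} Suppose $\B$ is such a covering, and take $B_0,p,a$ from Lemma \ref{baire}. Choose $x\notin B_0$ with $\|x-p\|<a/8$, and $L$ as in (\ref{disc}). Let $B(c_i,r_i)$, $1\le i\le N$, be the members containing $x$, and put $z_i=x-c_i$. Since $\|p-c_i\|\ge r_i$, we have $\|z_i\|>r_i-a/8$.

Let $0<\varepsilon<1$. Choose unit vectors $v_1,v_2,\dots$ inductively so that $\|z+tv_n\|\ge(1-\varepsilon)(\|z\|+|t|)$ for all real $t$ and all $z$ in the span of $z_1,\dots,z_N,v_1,\dots,v_{n-1}$. As $X/L$ is finite-dimensional, there are $m<n$ with $\dist(v_n-v_m,L)<\varepsilon$. The vector $w=(a/5)(v_n-v_m)$ satisfies
$$\|w\|\le 2a/5,\qquad \|z_i+w\|\ge(1-\varepsilon)^2(\|z_i\|+2a/5).$$
Take $v\in L$ with $\|v-w\|<\varepsilon a/5$. If $\varepsilon$ is small enough, then $\|v\|\le a/2$ and $\|z_i+v\|\ge\|z_i\|+a/4>r_i$ for every $i$. Thus $x+v\notin\St(x)$, contrary to (\ref{disc}). \black

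\bigskip

From now on all radii are positive. We say that $y$ is a {\it free point} of a member $B$ if $y\in\partial B$ and $y$ has a neighbourhood $V$ such that
\begin{equation}\label{free}
\mbox{every member that meets }V\setminus B\mbox{ is disjoint from }B .
\end{equation}
The free points of $B$ form a relatively open subset of $\partial B$. They are singular by Fact \ref{star}(a), since $\St(y)\cap V\subset B$. In the other direction we have

\begin{lemma}\label{dense}
Every open set that meets $S$ contains a free point of some member.
\end{lemma}

{\bf Proof.} Let $V$ be such a set, and choose $y\in S\cap V$ belonging to the least possible number of members. Let $B=B(c,r)$ be one of these, so that $y\in\partial B$, and put $N=\St(y)$. Take an open ball $W\subset V$, centred at $y$, that misses the finitely many members which meet $N$ but do not contain $y$.

If $q\in W\cap\partial N$, every member containing $q$ contains $y$. Hence $\St(q)\subset N$ and $q\in S$. By minimality, $q$ belongs to all the members that contain $y$. Thus
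\begin{equation}\label{bd}
W\cap\partial N\subset B .
\end{equation}

Put $u=y-c$. Choose $t_0\in(0,1)$ and $\eta\in(0,t_0r)$ such that $B(y+tu,\eta)\subset W$ for $0\le t\le t_0$. Let $w\in B(y,\eta)\setminus B$. The convex function $t\mapsto\|w+tu-c\|$ is less than $r$ at $t=-1$ and greater than $r$ at $t=0$, so it is greater than $r$ for all $t\ge0$. Moreover, $B(y+t_0u,\eta)$ is disjoint from $B$. So any two points $w,w'$ of $B(y,\eta)\setminus B$ are joined in $W\setminus B$ by the polygonal path with vertices $w$, $w+t_0u$, $w'+t_0u$, $w'$. By (\ref{bd}), this path misses $\partial N$.

Since $y\notin\Int N$, some point of $B(y,\eta)\setminus B$ lies outside $N$, and therefore all of them do. In other words, $N\cap B(y,\eta)\subset B$. A member that meets $B$ either lies in $N$ or misses $W$. Hence (\ref{free}) holds for the neighbourhood $B(y,\eta)$. \black

\bigskip

Call a free point $y$ of $B(c,r)$ {\it smooth} if the norm is Fr\'echet differentiable at $y-c$. The following lemma is the geometric heart of the proof. It says that near a smooth free point there is a region covered, with finitely many exceptions, by small balls only.

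\begin{lemma}\label{gap}
Let $y$ be a smooth free point of $B\in\B$, let $V$ be an open neighbourhood of $y$, and let $\rho>0$. Then there are an open set $G\subset V$, a finite family $\F\subset\B$ and a point $x$ such that
\begin{itemize}
\item[{\rm (a)}] $\St(x)\subset G\setminus B$;
\item[{\rm (b)}] every member of $\B\setminus\F$ that meets $G$ has radius less than $\rho$.
\end{itemize}
\end{lemma}

{\bf Proof.} We may assume that $B=B_X$ and that $V$ satisfies (\ref{free}). Let $f$ be the derivative of the norm at $y$, so that $\|f\|=f(y)=1$, and put
$$\omega(t)=\sup\{\|y+u\|-1-f(u):\ \|u\|\le t\}.$$
Then $\omega(t)/t\to0$ as $t\to0$. Fix $\delta\in(0,1)$, and then $\sigma_0\in(0,\rho)$, such that $B(y,4\sigma_0)\subset V$ and
\begin{equation}\label{omega}
\omega(\delta)\le\delta/20,\qquad \omega(4\sigma)\le\delta\sigma/20\quad(0<\sigma\le\sigma_0).
\end{equation}

{\it Case 1: every member $B'$ disjoint from $B$, of radius $r'$ say, satisfies}
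$$\dist(y,B')\ge(\delta/20)\min\{r',\sigma_0\}.$$
Let $G=\Int B(y,\delta\sigma_0/20)$, and let $\F$ consist of the members that meet $B$. If $B'\notin\F$ meets $G$, then $r'<\sigma_0$, which gives (b), and so $r'\le(20/\delta)\dist(y,B')$. If $x\in G\setminus B$, then by (\ref{free}) the members containing $x$ are disjoint from $B$. Their radii are therefore at most $(20/\delta)\|x-y\|$. Thus (a) holds when $x$ is close enough to $y$.

\medskip

{\it Case 2: some member $B'=B(c,r')$ disjoint from $B$ violates that inequality.} Put $\sigma=\min\{r',\sigma_0\}$ and $s=\delta\sigma$, and choose $w\in B'$ with $\|w-y\|<s/20$. Let $z=(c-w)/r'$, so that $\|z\|\le1$. By convexity, $B'$ contains the ball $D=B(w+\sigma z,\sigma)$. Consider the point
$$q=w+\sigma z-\sigma y\in D .$$
We have $\|q-y\|\le3\sigma$ and $f(q)\le f(w)\le1+s/20$. Let $\|u\|\le s$. Then $\|q+u-y\|\le4\sigma$, and (\ref{omega}) gives
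\begin{equation}\label{below}
\|q+u\|\le f(q)+f(u)+\omega(4\sigma)\le1+f(u)+s/10 .
\end{equation}
The distance from $q+u$ to the centre of $D$ is
\begin{equation}\label{above}
\sigma\|y-u/\sigma\|\le\sigma-f(u)+\sigma\omega(\delta)\le\sigma-f(u)+s/20 .
\end{equation}
Together, (\ref{below}) and (\ref{above}) show that
\begin{equation}\label{slab}
|f(u)|<s/10\qquad\mbox{whenever }\|u\|\le s\mbox{ and }q+u\notin B\cup B' .
\end{equation}

Let $G=\Int B(q,s/2)$, which lies in $V$, and let $\F$ consist of the members that meet $B$ or $B'$. Suppose that $B''\in\B\setminus\F$ has radius $r''$ and contains a point of $G$. Put $t=\min\{r'',s/4\}$. That point lies in a ball of radius $t$ contained in $B''$. This ball lies in $B(q,s)$ and misses $B\cup B'$, and the oscillation of $f$ on it is $2t$. By (\ref{slab}), $2t\le s/5$. Hence
\begin{equation}\label{small}
r''\le s/10<\rho ,
\end{equation}
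which is (b).

Since $q\in B'$, we have $\|q\|>1$, while (\ref{below}) gives $\|q\|\le1+s/10$. So $q_0=q/\|q\|$ is a point of $\partial B$ with $\|q_0-q\|\le s/10$. The members of $\F$ that are disjoint from $B$ miss a neighbourhood of $q_0$, and the other members of $\F$ miss $V\setminus B$. Hence there is a point $x$ with $\|x-q\|<s/5$ that lies in no member of $\F$. The members containing $x$ are disjoint from $B$, and by (\ref{small}) they lie in $B(x,s/5)\subset G$. This is (a). \black

\bigskip

We now use Baire's theorem a second time, with no assumption on the cardinality of $\B$. Let $Z$ be the closure of the set of all smooth free points of members of $\B$.

\begin{proposition}\label{miss}
There is a point $x\in X$ with $\St(x)\cap Z=\emptyset$.
\end{proposition}

{\bf Proof.} Suppose that every star meets $Z$. For $\rho>0$, let $Z_\rho$ be the set of points of $Z$ having a neighbourhood that meets only members of radius less than $\rho$. This set is relatively open in $Z$. We show that it is dense in $Z$.

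Let $V$ be an open set meeting $Z$. It contains a smooth free point, so Lemma \ref{gap} provides $G\subset V$ and $\F$. As $G$ contains a star, it meets $Z$. Hence it contains a smooth free point $y_1$ of some member $B_1$. Choose an open set $V_1$, with $y_1\in V_1\subset G$, such that $V_1\setminus B_1$ misses every member of $\F$. This is possible by (\ref{free}) for the members that meet $B_1$, and the others are closed sets not containing $y_1$. By Lemma \ref{gap}, applied now to $y_1$ and $V_1$, the open set $V_1\setminus B_1$ contains a star, and so meets $Z$. Every member meeting this open set meets $G$ and is not in $\F$, so its radius is less than $\rho$. Thus $V$ meets $Z_\rho$.

Since $Z$ is closed and nonempty, Baire's theorem gives a point of $\bigcap_nZ_{1/n}$. No ball of $\B$ can contain that point, a contradiction. \black

\bigskip

For tilings we need one more lemma. A {\it facet} of a ball is its intersection with a supporting hyperplane, provided that this intersection has nonempty interior in the hyperplane. Let $\Phi$ be the set of norm-one functionals whose maximum on $B_X$ is attained on a facet. The facets of any ball correspond bijectively to the elements of $\Phi$. Note that if two members of a tiling meet, their intersection lies in a hyperplane that separates them.

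\begin{lemma}\label{facets}
If $\B$ is a countable tiling, then $\Phi$ is infinite.
\end{lemma}

{\bf Proof.} Suppose that $\Phi$ is finite, possibly empty. Then $Y=\bigcap_{\varphi\in\Phi}\ker\varphi$ has finite codimension in $X$. Take $B_0,p,a$ from Lemma \ref{baire}, and put $U=\Int B(p,a)$. Since $p$ is singular, there are distinct members $B_1,B_2,\dots$ that meet $B(p,a/4)$ and are disjoint from $B_0$. We claim that for each $n\ge1$ there is a closed convex set $P_n$ with
\begin{equation}\label{poly}
B_n\cap U=P_n\cap U,\qquad P_n+Y=P_n .
\end{equation}

For each of the finitely many other members $B'$ that meet $B_n$, choose a closed half-space containing $B_n$ whose boundary contains $B_n\cap B'$. Let $P$ be the intersection of these half-spaces, and fix $w_0\in U\cap\Int B_n$. By (\ref{one}), each point of $U\cap\partial B_n$ is regular. By Fact \ref{star}(a) it then belongs to a second member, and so it is not in $\Int P$. If there were a point $w\in(P\cap U)\setminus B_n$, the segment $[w_0,w)\subset U\cap\Int P$ would meet $\partial B_n$. Hence $P\cap U=B_n\cap U$.

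Discard half-spaces one at a time for as long as this equality persists, and let $P_n$ be the intersection of those that remain. If $Q$ is one of them, some point $w\in U\setminus Q$ lies in all the others. The segment $[w_0,w)$ crosses $\partial Q$ at a point interior to $U$ and to the other remaining half-spaces. So $B_n\cap\partial Q$ is a facet of $B_n$, and $Q+Y=Q$. This proves (\ref{poly}).

Take a line through a point of $B_n\cap U$, parallel to a nonzero vector of $Y$. By (\ref{poly}), its whole intersection with $U$ lies in $B_n$. So $B_n$ meets $\partial U$ as well as $B(p,a/4)$, and its radius is at least $3a/8$. Consequently $B_n$ contains a ball $B(w_n,a/4)$ that meets $B(p,a/4)$, and hence lies in $U$. Since $X/Y$ is finite-dimensional, there are $m\ne n$ with $\dist(w_m-w_n,Y)<a/4$. By (\ref{poly}),
$$w_m\in U\cap\Int P_n\subset\Int B_n .$$
But also $w_m\in\Int B_m$, which is impossible in a tiling. \black

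\bigskip

It remains to put the pieces together.

\bigskip

{\bf Proof of Theorem \ref{main}.} In each case we assume that $\B$ is star-finite and reach a contradiction.

(i) By homogeneity, the points of Fr\'echet differentiability are dense in the unit sphere. The free points of a member form a relatively open subset of its boundary, so every free point belongs to $Z$. Lemma \ref{dense} then gives $S\subset Z$. By Fact \ref{star}(b) every star meets $Z$, contrary to Proposition \ref{miss}.

(ii) Here $\B$ is countable, so $\Phi$ is infinite by Lemma \ref{facets}. Let $B\in\B$. The intersections of $B$ with the other members are contained in finitely many hyperplanes. Choose a facet of $B$ whose hyperplane is none of these. Its relative interior contains a point $y$ lying in none of them, and hence in no other member. As $B$ meets only finitely many members, $y$ is a free point of $B$. It is smooth, because the norm coincides with a linear functional on the open cone generated by the relative interior of a facet of $B_X$. Thus every member meets $Z$, contrary to Proposition \ref{miss}.

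(iii) Again $\B$ is countable, and Proposition \ref{octa} applies. \black

\bigskip

{\bf Proof of Corollary \ref{classical}.} Part (a) is contained in Theorem \ref{main}(i), and so is (b) for $p>1$. An infinite-dimensional $L^1(\mu)$ contains a sequence of disjointly supported unit vectors $v_n$. For these,
$$\|z+tv_n\|\ge\|z\|+|t|-2\int_{\{v_n\ne0\}}|z|\,d\mu ,$$
and the integral tends to zero uniformly on compact sets of vectors $z$. So the norm is octahedral, and (b) for $p=1$ follows from Theorem \ref{main}(iii).

\medskip

(c) A star-finite covering of $\ell_1(\Gamma)$ by balls has at most $|\Gamma|<\cc$ members. Let $\Gamma_0\subset\Gamma$ be countably infinite, and put $Y=\ell_1(\Gamma_0)$. The trace of $B(c,r)$ on $Y$ is either empty or the ball of $Y$ with centre $c|_{\Gamma_0}$ and radius $r-\sum_{\gamma\notin\Gamma_0}|c(\gamma)|\ge0$. The nonempty traces form a star-finite covering of $Y$, and only countably many of them have positive radius. The points of $Y$ not covered by these form a $G_\delta$ set of cardinality less than $\cc$. Such a set is countable, since an uncountable Polish space contains a Cantor set. So $Y$ has a countable star-finite covering by balls, some possibly of radius zero. This contradicts Proposition \ref{octa}.

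\medskip

(d) Suppose that $\B$ is a star-finite covering of $C(K)$ by balls. It is countable, so we can take $B_0,p,a$ from Lemma \ref{baire}. By Lemma \ref{dense}, $\Int B(p,a)$ contains a free point $y$ of some member $B$. As $y$ is singular, $y\in B_0$. By (\ref{free}), the points of $B_0$ near $y$ then lie in $B$. So, replacing $B_0$ and $p$ by $B$ and $y$ and decreasing $a$, we may assume that (\ref{one}) holds, that $p\in\partial B_0$, and that every member meeting $B(p,a)\setminus B_0$ is disjoint from $B_0$. We may also assume that $B_0$ is the unit ball.

All points of $\partial B_0\cap\Int B(p,a)$ are free. None of them is smooth. Otherwise Lemma \ref{gap} would give a star inside $B(p,a)\setminus B_0$, which is impossible by Fact \ref{star}(b) and (\ref{one}). Now let $t$ be an isolated point of $K$ with $p(t)\ne0$, and let $0<\varepsilon<1$. The norm is Fr\'echet differentiable at the unit vector that equals ${\rm sign}\,p(t)$ at $t$ and $(1-\varepsilon)p$ elsewhere. This vector is close to $p$ if $\varepsilon$ and $1-|p(t)|$ are small. Hence there is $\eta\in(0,a/8)$ such that
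\begin{equation}\label{iso}
|p(t)|\le1-\eta\qquad\mbox{for every isolated point }t\in K .
\end{equation}

Choose $x\notin B_0$ with $\|x-p\|<\eta$, and $L$ as in (\ref{disc}). Let $B(c_i,r_i)$, $1\le i\le N$, be the members containing $x$. They are disjoint from $B_0$, so there are signs $\theta_i$ for which the open sets
$$O_i=\{t\in K:\ \theta_ic_i(t)>1+r_i\}$$
are nonempty. On $O_i$ we have $1<\theta_ix<1+\eta$, and so $\theta_ip>1-\eta$. By (\ref{iso}), $O_i$ has no isolated points. We can therefore choose nonempty open sets $O_{i,n}\subset O_i$ ($i\le N$, $n\ge1$), all pairwise disjoint. Choose also norm-one functions $h_{i,n}\ge0$ vanishing outside $O_{i,n}$.

The unit vectors $v_n=-\sum_i\theta_ih_{i,n}$ tend to zero pointwise, hence weakly, and so $\dist(v_n,L)\to0$. Take $n$ and $v\in L$ with $\|v-(a/4)v_n\|<a/8$. Then $\|v\|\le a/2$. At a point $t$ where $h_{i,n}(t)=1$,
$$\theta_i(x+v)(t)<1+\eta-a/8<1<\theta_ic_i(t)-r_i .$$
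So $x+v$ lies in none of the balls $B(c_i,r_i)$, contrary to (\ref{disc}). \black

\begin{thebibliography}{DRSS}

\bibitem[Cor]{Cor} H.~H. Corson, {\it Collections of convex sets which cover a Banach space}, Fund. Math. {\bf 49} (1961), 143--145.

\bibitem[DB]{DB} C.~A. De Bernardi, {\it A note on point-finite coverings by balls}, Proc. Amer. Math. Soc. {\bf 149} (2021), 3417--3424.

\bibitem[DRSS]{DRSS} C.~A. De Bernardi, T. Russo, \c{S}. Sezgek and J. Somaglia, {\it Tilings and coverings by balls in $\ell_1$}, arXiv:2604.15092.

\bibitem[DRS]{DRS} C.~A. De Bernardi, T. Russo and J. Somaglia, {\it Lattice tilings of Hilbert spaces}, arXiv:2505.04267.

\bibitem[DSV]{DSV} C.~A. De Bernardi, J. Somaglia and L. Vesel\'y, {\it Star-finite coverings of Banach spaces}, J. Math. Anal. Appl. {\bf 491} (2020), 124384.

\bibitem[DV]{DV} C.~A. De Bernardi and L. Vesel\'y, {\it Tilings of normed spaces}, Canad. J. Math. {\bf 69} (2017), 321--337.

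\bibitem[DGZ]{DGZ} R. Deville, G. Godefroy and V. Zizler, {\it Smoothness and Renormings in Banach Spaces}, Longman, Harlow, 1993.

\bibitem[FLZ]{FLZ} V.~P. Fonf, M. Levin and C. Zanco, {\it Covering $L^p$ spaces by balls}, J. Geom. Anal. {\bf 24} (2014), 1891--1897.

\bibitem[Kl]{Kl} V. Klee, {\it Dispersed Chebyshev sets and coverings by balls}, Math. Ann. {\bf 257} (1981), 251--260.

\bibitem[Ph]{Ph} R.~R. Phelps, {\it Convex Functions, Monotone Operators and Differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, Berlin, 1993.

\end{thebibliography}

\end{document}
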